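\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\title[The second inner variation of the Allen-Cahn functional]{A short proof of Le's formula for the second inner variation of the Allen-Cahn functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Q.~Le proved that the second inner variation of the Allen-Cahn functional converges to the second variation of area plus a nonnegative term. We give an elementary proof in which neither second variation is computed and Reshetnyak's theorem is not used. The extra term comes from the identity $\lambda^2+1=2\lambda+(\lambda-1)^2$. The proof requires no smoothness of the interface, and it gives the limits of the inner variations of all orders.
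\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\Omega\subset\R^N$ ($N\geq 2$) is a bounded open set. The Allen-Cahn functional is
\[
E_\e(u)=\int_\Omega \frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},\qquad W(u)=\frac12(1-u^2)^2 .
\]
As $\e\to0$, it approximates the area of the interface between two phases \cite{MM}. The phases are described by a function $u\in BV(\Omega,\{1,-1\})$. Its interface $\Gamma$ is the reduced boundary of $\{u=1\}$ in $\Omega$, and its energy is
\[
E(\Gamma)=2\sigma\HH(\Gamma),\qquad \sigma=\frac23 .
\]
We write $n$ for the unit normal to $\Gamma$ pointing into $\{u=1\}$, and $(\cdot,\cdot)$ for the inner product of $\R^N$. Integrals over $\Gamma$ are taken with respect to $\HH$. A reader interested only in smooth interfaces may take $\Gamma$ to be a $C^2$ hypersurface with one phase on each side.

Given $\eta,\zeta\in (C^1_c(\Omega))^N$ and small $t$, we deform a function $u^\e$ and the interface $\Gamma$ by the same diffeomorphism of $\Omega$:
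\[
\Phi_t(x)=x+t\eta(x)+\frac{t^2}{2}\zeta(x),\qquad u^\e_t=u^\e\circ\Phi_t^{-1},\qquad \Gamma_t=\Phi_t(\Gamma).
\]
The second inner variations are
\[
\delta^2E_\e(u^\e,\eta,\zeta)=\frac{d^2}{dt^2}\Big|_{t=0}E_\e(u^\e_t),\qquad
\delta^2E(\Gamma,\eta,\zeta)=\frac{d^2}{dt^2}\Big|_{t=0}E(\Gamma_t).
\]
Le \cite[Theorem 1]{Le1} found the relation between them when $\Gamma$ is of class $C^2$, and used it to compare Morse indices. The aim of this note is a short proof of his theorem, which we state in a somewhat more general form. We set $\sgn 0=1$.

\begin{theorem}\label{main}
Let $u\in BV(\Omega,\{1,-1\})$ have interface $\Gamma$. Let $u^\e\in H^1(\Omega)$ satisfy, as $\e\to0$,
\begin{equation}\label{phases}
\sgn u^\e\to u\quad\text{in }L^1(\Omega)
\end{equation}
and
\begin{equation}\label{energy}
E_\e(u^\e)\to 2\sigma\HH(\Gamma).
\end{equation}
Then, for all $\eta,\zeta\in (C^1_c(\Omega))^N$,
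\begin{equation}\label{formula}
\lim_{\e\to0}\delta^2E_\e(u^\e,\eta,\zeta)=\delta^2E(\Gamma,\eta,\zeta)+2\sigma\int_\Gamma \big(n,(\nabla\eta)n\big)^2 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{phases} says that $\Gamma$ separates the limiting phases of $u^\e$, which is the standing convention of \cite{Le1}. The theorem there is phrased in terms of Hausdorff convergence of the zero sets of $u^\e$ to $\Gamma$. Le's own restatement of it in \cite[Section 1.1]{Le2} assumes instead that $u^\e\to u$. Theorem \ref{main} contains both versions. Convergence in $L^1$ implies \eqref{phases} because $|\sgn u^\e-u|\leq 2|u^\e-u|$, and the Hausdorff version is derived in Remark \ref{hausdorff}. The convention cannot be dropped: if nothing is assumed beyond \eqref{energy} and Hausdorff convergence of the zero sets, then \eqref{formula} is false (Remark \ref{example}).
\end{remark}

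The proof in \cite{Le1} expands $E_\e(u^\e_t)$ to second order in $t$. It then passes to the limit using the convergence of the energy measures and of the tensors $\e\nabla u^\e\otimes\nabla u^\e$, which comes from Reshetnyak's continuity theorem \cite{Res,LM}. Finally, it matches the result with the second variation formula for area, term by term in an adapted frame. Explicit second order expansions are also the basis of the later work on $p$-Laplace energies \cite{Le2}, on variations up to the boundary \cite{LeS}, and on critical points in manifolds \cite{Ga}. In the last of these, varifold convergence replaces Reshetnyak's theorem.

We compare the two energies before expanding in $t$. Put
\begin{equation}\label{defs}
A_t=(\nabla\Phi_t)^{-T},\qquad J_t=\det\nabla\Phi_t,\qquad \lambda_t=|A_tn| ,
\end{equation}
where $-T$ denotes the inverse transpose. The discrepancy is then a perfect square, and the order of differentiation plays no role.

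\begin{theorem}\label{allorders}
Under the assumptions of Theorem \ref{main}, for every integer $k\geq1$,
\begin{equation}\label{square}
\lim_{\e\to0}\frac{d^k}{dt^k}\Big|_{t=0}E_\e(u^\e_t)
=\frac{d^k}{dt^k}\Big|_{t=0}\left\{E(\Gamma_t)+\sigma\int_\Gamma(\lambda_t-1)^2J_t\right\}.
\end{equation}
\end{theorem}

\begin{remark}
The map $\Phi_t$ multiplies the width of the transition layer by $1/\lambda_t$. The deformed layer therefore costs $\sigma(\lambda_t+1/\lambda_t)$ per unit area, instead of the optimal $2\sigma$. The last term of \eqref{square} is this excess. It is $O(t^2)$, which is why first variations converge. If $(n,(\nabla\eta)n)=0$ on $\Gamma$, it is $O(t^4)$, so the second and the third variations converge with no discrepancy.
\end{remark}

The analytic input is Claim \ref{limit} below. Its conclusion is known from \cite{Res,LM}, but we prove it directly from the divergence theorem and the Cauchy-Schwarz inequality. That proof combines the Modica-Mortola trick \cite{MM} with a condensed form of the tilt-excess argument of Laux and Simon \cite{LaS} and of Fischer, Laux and Simon \cite{FLS}. The quantity $\frac12\int_\Omega d$ appearing in it is essentially the relative entropy of \cite{FLS}. The change of variables in \eqref{pullback} is also the first step of \cite{Le1}. We have not found the identity \eqref{square}, or this route to \eqref{formula}, in the literature.

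\section{Proof of the Main Results}

We use two textbook facts about $\Gamma$. The first is the divergence theorem,
\begin{equation}\label{gauss}
-\int_\Omega u\,\dive Y=2\int_\Gamma (n,Y)\qquad\text{for } Y\in (C^1_c(\Omega))^N .
\end{equation}
The second is the area formula,
\begin{equation}\label{area}
\HH(\Gamma_t)=\int_\Gamma\lambda_tJ_t .
\end{equation}
The integrand in \eqref{area} is volume divided by height: $\nabla\Phi_t$ maps a unit cube with base in $n^\perp$ to a parallelepiped of volume $J_t$ and height $1/\lambda_t$. For smooth $\Gamma$ both facts are calculus. For reduced boundaries, see \cite[Chapters 15 and 17]{Maggi}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{allorders}]
Suppressing the dependence on $\e$, we write
\[
a=\sqrt\e\,\nabla u^\e,\qquad b=\frac{1-(u^\e)^2}{\sqrt\e},\qquad\text{so that}\qquad E_\e(u^\e)=\frac12\int_\Omega |a|^2+b^2 .
\]

\begin{claim}\label{limit}
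If $M$ is a symmetric matrix field and $g$ is a function, both bounded and continuous on $\Omega$, then
\[
\lim_{\e\to0}\int_\Omega (Ma,a)+gb^2=2\sigma\int_\Gamma (Mn,n)+g .
\]
\end{claim}

We first deduce the theorems from the claim. The change of variables $y=\Phi_t(x)$ gives
\begin{equation}\label{pullback}
E_\e(u^\e_t)=\frac12\int_\Omega\big(|A_ta|^2+b^2\big)J_t .
\end{equation}
Since $\nabla\Phi_t=I+t\nabla\eta+\frac{t^2}{2}\nabla\zeta$, the quantities \eqref{defs} are smooth in $t$ near $0$, and each of their $t$-derivatives is bounded uniformly in $x$. We may therefore differentiate under the integral signs. Let $D$ denote $\frac{d^k}{dt^k}\big|_{t=0}$. Apply the claim with $M=D(J_tA_t^TA_t)$ and $g=DJ_t$. Using $\lambda_t^2+1=2\lambda_t+(\lambda_t-1)^2$ and \eqref{area}, we get
\[
\lim_{\e\to0}DE_\e(u^\e_t)=D\left\{\sigma\int_\Gamma(\lambda_t^2+1)J_t\right\}
=D\left\{E(\Gamma_t)+\sigma\int_\Gamma(\lambda_t-1)^2J_t\right\}.
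\]
This is \eqref{square}. Next, $A_t=I-t(\nabla\eta)^T+O(t^2)$ gives $\lambda_t=1-t\,(n,(\nabla\eta)n)+O(t^2)$. Since $J_t=1+O(t)$, we have
\[
(\lambda_t-1)^2J_t=t^2\big(n,(\nabla\eta)n\big)^2+O(t^3),
\]
so the case $k=2$ of \eqref{square} is \eqref{formula}.

\medskip
{\it It remains to prove Claim \ref{limit}.} The product $ba$ is a gradient. Indeed, $u^\e\in H^1\cap L^4$ for small $\e$, so $ba=\nabla\phi(u^\e)$ with $\phi(s)=s-s^3/3$. For $s\geq0$ we have
\[
0\leq\sigma-\phi(s)=\tfrac13(1-s)^2(s+2)\leq(1-s^2)^2 .
\]
As $\phi$ is odd, it follows that $\|\phi(u^\e)-\sigma\sgn u^\e\|_{L^1}\leq2\e E_\e(u^\e)$. By \eqref{phases} and \eqref{energy}, $\phi(u^\e)\to\sigma u$ in $L^1(\Omega)$. Integrating by parts and using \eqref{gauss}, we obtain
\begin{equation}\label{linear}
\int_\Omega (ba,Y)\to2\sigma\int_\Gamma(n,Y)
\end{equation}
for $Y\in (C^1_c(\Omega))^N$. Because $\|ba\|_{L^1}\leq E_\e(u^\e)$ is bounded, \eqref{linear} extends by uniform approximation to all $Y\in (C_c(\Omega))^N$.

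Now fix $X\in (C_c(\Omega))^N$ with $|X|\leq1$, and set
\[
d=|a|^2+b^2-2(ba,X).
\]
By \eqref{energy} and \eqref{linear}, $\int_\Omega d\to4\sigma\int_\Gamma\big(1-(n,X)\big)$. Since $|X|\leq1$, expanding the squares shows that
\[
|a-bX|^2\leq d\qquad\text{and}\qquad\big(b-(a,X)\big)^2\leq d .
\]
Consider the identity
\[
(Ma,a)+gb^2=(ba,MX+gX)+(Ma,a-bX)+gb\big(b-(a,X)\big).
\]
The first term on the right is covered by \eqref{linear}. The other two are at most $C(|a|+|b|)\sqrt d$ in absolute value. Hence, by the Cauchy-Schwarz inequality and \eqref{energy},
\[
\limsup_{\e\to0}\left|\int_\Omega \big[(Ma,a)+gb^2\big]-2\sigma\int_\Gamma(n,MX+gX)\right|
\leq C\left(\int_\Gamma\big(1-(n,X)\big)\right)^{1/2},
\]
where $C$ depends only on $\sup|M|$, $\sup|g|$ and $\HH(\Gamma)$. Finally, let $X\to n$ in $L^1(\Gamma)$. This is possible because $C_c(\Omega)$ is dense in $L^1(\Gamma)$, and projecting the values of $X$ onto the closed unit ball does not increase $|X-n|$. The right-hand side tends to $0$, and the claim follows.
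\end{proof}

The proof is complete. The two remarks below only concern the way the hypothesis is phrased in \cite{Le1}.

\begin{remark}\label{hausdorff}
Let $\Gamma$ be a $C^2$ hypersurface of finite area which is closed in $\Omega$. Let $u^\e\in H^1(\Omega)$ be continuous functions satisfying \eqref{energy}, whose zero sets converge to $\Gamma$ in the Hausdorff distance. On each compact connected subset of $\Omega\setminus\Gamma$, the sign of $u^\e$ is constant for small $\e$. Thus every subsequence has a further subsequence along which $\sgn u^\e$ converges, pointwise off $\Gamma$ and hence in $L^1$, to a function $u$ that is locally constant off $\Gamma$. To say that $\Gamma$ separates the phases is to say that such limits $u$ change sign across $\Gamma$. Theorem \ref{main} then applies along each of these subsequences. The right-hand side of \eqref{formula} is the same for all of them, so \eqref{formula} holds for the whole sequence.

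It is even enough that the zero sets separate, with no change of sign. Suppose that $u^\e$ vanishes on $\Omega\cap\partial U_\e$, where the open sets $U_\e$ converge in measure to a phase $\{u=1\}$ with interface $\Gamma$. Replace $u^\e$ by $|u^\e|$ in $U_\e$ and by $-|u^\e|$ elsewhere. The new function is in $H^1$, as one sees by first doing the same to $(|u^\e|-\delta)_+$ and letting $\delta\to0$. The integral \eqref{pullback} is unchanged, and \eqref{phases} holds because $\{u^\e=0\}$ has measure $O(\e)$.
\end{remark}

\begin{remark}\label{example}
Without some separation, \eqref{formula} fails. Let $\Gamma\subset\Omega$ be a sphere, and let $P_\e$ be a maximal $2\sqrt\e$-separated subset of $\Gamma$. It has $O(\e^{-(N-1)/2})$ points. Take a smooth function $\psi$ supported in the unit ball with $\psi(0)=1$, and put
\[
v^\e(x)=1-2\sum_{p\in P_\e}\psi\Big(\frac{x-p}{\e}\Big).
\]
The zero sets of $v^\e$ converge to $\Gamma$ in the Hausdorff distance. Each bump has energy $O(\e^{N-1})$, so $E_\e(v^\e)\to0$. Fix a nonzero $\chi\in C_c^\infty(\Omega\setminus\Gamma)$ with $\chi\geq0$. For small $\e$, the intermediate value theorem gives $c_\e>0$ such that $u^\e=v^\e+c_\e\chi$ has energy exactly $2\sigma\HH(\Gamma)$, and $u^\e$ has the same zeros as $v^\e$.

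Now take $\eta=0$, and choose $\zeta$ with $\zeta(x)=x$ near $\Gamma$ and $\zeta=0$ near the support of $\chi$. By \eqref{pullback}, $|\delta^2E_\e(u^\e,0,\zeta)|\leq CE_\e(v^\e)\to0$. On the other hand, $\Gamma_t=(1+t^2/2)\Gamma$, so the right-hand side of \eqref{formula} equals $(N-1)E(\Gamma)>0$.
\end{remark}

\begin{thebibliography}{99}
{\small
\bibitem{FLS} Fischer, J.; Laux, T.; Simon, T. M. Convergence rates of the Allen-Cahn equation to mean curvature flow: a short proof based on relative entropies. {\it SIAM J. Math. Anal.} {\bf 52} (2020), 6222--6233. arXiv:2002.11994.

\bibitem{Ga} Gaspar, P. The second inner variation of energy and the Morse index of limit interfaces. {\it J. Geom. Anal.} {\bf 30} (2020), 69--85. arXiv:1710.04719.

\bibitem{LaS} Laux, T.; Simon, T. M. Convergence of the Allen-Cahn equation to multiphase mean curvature flow. {\it Comm. Pure Appl. Math.} {\bf 71} (2018), 1597--1647. arXiv:1606.07318.

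\bibitem{Le1} Le, N. Q. On the second inner variation of the Allen-Cahn functional and its applications. {\it Indiana Univ. Math. J.} {\bf 60} (2011), 1843--1856. arXiv:1009.5649.

\bibitem{Le2} Le, N. Q. On the second inner variations of Allen-Cahn type energies and applications to local minimizers. {\it J. Math. Pures Appl.} {\bf 103} (2015), 1317--1345. arXiv:1408.6481.

\bibitem{LeS} Le, N. Q.; Sternberg, P. J. Asymptotic behavior of Allen-Cahn type energies and Neumann eigenvalues via inner variations. {\it Ann. Mat. Pura Appl.} {\bf 198} (2019), 1257--1293. arXiv:1805.02604.

\bibitem{LM} Luckhaus, S.; Modica, L. The Gibbs-Thompson relation within the gradient theory of phase transitions. {\it Arch. Rational Mech. Anal.} {\bf 107} (1989), 71--83.

\bibitem{Maggi} Maggi, F. {\it Sets of finite perimeter and geometric variational problems.} Cambridge Studies in Advanced Mathematics, 135. Cambridge University Press, 2012.

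\bibitem{MM} Modica, L.; Mortola, S. Un esempio di $\Gamma^-$-convergenza. {\it Boll. Un. Mat. Ital. B (5)} {\bf 14} (1977), 285--299.

\bibitem{Res} Reshetnyak, Y. G. The weak convergence of completely additive vector functions on a set. {\it Siberian Math. J.} {\bf 9} (1968), 1039--1045.
}
\end{thebibliography}

\end{document}
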